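# ASYMPTOTIC NORMALITY OF THE $L_k$-ERROR OF THE ISOTONIC LEAST SQUARES ESTIMATOR IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

We study the $L_k$-error of the least squares estimator of a smooth, coordinatewise increasing regression function on $[0,1]^d$. For $d=1$ this error is known to be asymptotically normal when $k<2.5$. We prove a central limit theorem, with a polynomial rate, for $d=2$ and $1\le k<3$, and for every $d\ge3$ and $1<k<d+1/2$. In particular, the squared error loss is asymptotically normal in all dimensions. The proof does not use a local limit process. The level sets of the estimator reduce the problem to a lower bound for the variance, and this bound comes from the invariance of the order under rescaling of the coordinates.

**1. Introduction.** Let $f$ be a function on $[0,1]^d$ that is nondecreasing in each coordinate, and suppose that we observe $Y_i=f(X_i)+Z_i$, $i=1,\dots,n$. The isotonic least squares estimator $\hat f_n$ minimizes the residual sum of squares over all such functions. We are concerned with the distribution of

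$$S_n=\sum_{i=1}^n|\hat f_n(X_i)-f(X_i)|^k .$$

For $d=1$, $\hat f_n$ is the regression counterpart of the Grenander estimator, and the problem is well understood. Groeneboom [8] found that the $L_1$-error of the Grenander estimator is asymptotically normal. A complete proof is in [9], and Durot [5] treated regression. Kulikov and Lopuhaä [13] extended the theorem to $k<2.5$ and showed that the boundary takes over beyond this value. Durot [6] carried the result to a large class of univariate models.

For $d\ge2$ there are risk bounds [2, 11] and concentration inequalities [1]. Pointwise limit laws have been obtained for a different estimator, based on rectangles [12], and for additive models [15]. Han and Zhang [12] remark that a limit theory for $\hat f_n$ itself is hard to expect, because the partial sum process indexed by upper sets is not tight. The closest distributional results concern Gaussian errors. Goldstein, Nourdin and Peccati [7] cover $k=2$ with constant $f$, and Han, Sen and Shen [10] treat the likelihood ratio statistic under a general convex constraint. That statistic has a Lipschitz gradient as a function of the data, whereas the gradient of $S_n$ is discontinuous. We know of no limit law for $S_n$ with $d\ge2$ and strictly increasing $f$.

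Write $P_X$, $E_X$ and $\operatorname{var}_X$ for probability, expectation and variance given the design. Put $s_n^2=\operatorname{var}_XS_n$ and

$$\sigma_n^2=n^{(3-k)/2}\quad\text{if }d=2,\qquad \sigma_n^2=n^{(2d+1-2k)/(2d)}\quad\text{if }d\ge3 .$$

THEOREM 1.1 (Main theorem). *Assume that:*

(A1) *$f$ is three times continuously differentiable on $[0,1]^d$, with strictly positive first partial derivatives;*

(A2) *the $X_i$ are independent and uniform on $[0,1]^d$;*

(A3) *the $Z_i$ are i.i.d., independent of the design, with mean zero and density $e^{-V}$, where $V$ is $C^2$ and $0<\inf V''\le\sup V''<\infty$.*

*Let $d=2$ and $1\le k<3$, or let $d\ge3$ and $1<k<d+1/2$. Then there is a $c>0$ such that, with probability tending to one,*

$$\sup_t\Big|P_X\Big\{\frac{S_n-E_XS_n}{s_n}\le t\Big\}-\Phi(t)\Big|\le n^{-c}.\tag{1.1}$$

*Moreover, for each $\varepsilon>0$, with probability tending to one, $s_n^2\ge n^{-\varepsilon}\sigma_n^2$, and for $d=2$ also $s_n^2\le n^{\varepsilon}\sigma_n^2$.*

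Here $\Phi$ is the standard normal distribution function. Condition (A3) includes normal errors. The values $3$ and $d+1/2$ take the place of $2.5$: for $d\ne3$, they are exactly the exponents at which $s_n$ stops growing like a power of $n$ [see (2.6)].

As in [8, 9, 13], we work with the inverse of the estimator. It is now set-valued:

$$U_n(a)=\{i:\hat f_n(X_i)>a\}=\mathop{\arg\max}_{U\text{ upper set}}\ \sum_{i\in U}(Y_i-a).\tag{1.2}$$

This process is still nearly independent at distant levels $a$. However, there is no Brownian approximation from which the variance can be read off, and the main difficulty is to show that $s_n$ is not too small. For this we need the sets on which $\hat f_n$ is constant to be narrow. We prove this by stretching one coordinate and shrinking another, which preserves both order and volume. The argument is inspired by the statistical tilt symmetry of random interfaces (see [4]).

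In Section 2 we reduce (1.1) to the lower bound for $s_n$. Section 3 contains the scaling argument. In Section 4 we prove the lower bound for $d=2$, using the interior of the square. In Section 5 we prove it for $d\ge3$, using a biased layer along the boundary. Pointwise bounds are proved in the Appendix.

REMARK 1.1. By (2.6), (4.3) and Lemma 5.1, $s_n/E_XS_n\to0$ in probability, so the norm $(S_n/n)^{1/k}$ is also asymptotically normal. A quantile transformation extends the theorem to covariates with independent components and positive $C^2$ densities on $[0,1]$. In contrast with [13], we standardize by the exact moments and obtain no closed form for them. The case $k=1$, $d\ge3$, and the limit law at and beyond the critical exponent, are left open.

**2. Approximation by a one-dependent sum.** We may assume that $f(0)=0$ and that $n$ is large. Put

$$\delta=n^{-1/(2d)},\qquad\kappa=\frac{d-2}{3d+2},\qquad\phi(x)=|x|^k .$$

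Then $\sigma_n^2=n\delta^{2k-2}$ for $d=2$, and $\sigma_n^2=n\delta^{2k-1}$ for $d\ge3$. Constants $c,C$ do not depend on $n$, and $a\preceq b$ means $a\le C(\log n)^Cb$. An event has *overwhelming probability* if it fails with probability at most $C\exp\{-c(\log n)^2\}$.

Functions on the cube are identified with their vectors of values at the design points. Products of vectors are coordinatewise, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are Euclidean. We write $u=\hat f_n$ and $e=u-f$. The sets on which $u$ takes a given value are called *blocks*. The following facts hold for any finite data set. The formulas that open (P1) and (P2) are in Chapter 1 of [16], and the rest follows from them.

(P1) The value $u_i$ is the min-max, and also the max-min, of the average of $Y$ over $L\cap U$. The minimum is over lower sets $L\ni i$ and the maximum over upper sets $U\ni i$. Thus $u$ increases with $Y$ and stays within its range. Discarding the data outside a lower set can only raise the fit. Discarding the data outside an upper set can only lower it.

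(P2) We have $\langle v,u-Y\rangle\ge0$ for isotonic $v$, and $\langle h(u),u-Y\rangle=0$ for every function $h$. Hence $U_n(a)$ is the smallest maximizer in (1.2), and the maximum is $\sum(u_i-a)_+$. If an upper set contains $U_n(a)$, the fit on that set alone gives the same $u\vee a$. The analogous statement holds for lower sets and $u\wedge a$. The vector $[u]_I$, obtained by clipping $u$ to an interval $I$, is the projection of $Y$ on the isotonic vectors with values in $I$.

(P3) The map $Y\mapsto u$ is Lipschitz. Unless two disjoint sets of responses have equal averages, the blocks are locally constant, and the Jacobian is the matrix $J$ that averages over blocks (cf. [14]). This matrix is a doubly stochastic orthogonal projection, and it commutes with multiplication by any $h(u)$. In particular, $\nabla S_n=J\phi'(e)$ almost everywhere.

(P4) Adding one observation changes the old fitted values, in $\ell_1$-norm, by at most the range of all the responses. Indeed, some value of the new response within this range leaves the fit unchanged. Moving it to its actual value moves all fitted values in one direction, and $\sum u_i=\sum Y_i$.

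We also use three consequences of (A3). Let $G$ be a locally Lipschitz function of $Z$ with polynomially bounded gradient, and let $W$ be a Lipschitz vector field. Then

$$\operatorname{var}G\le CE\|\nabla G\|^2,\tag{2.1}$$

$$(E\langle\nabla G,W\rangle)^2\le C\operatorname{var}G\cdot E(\|W\|^2+\|\nabla W\|_{\rm HS}^2),\tag{2.2}$$

$$EZ_iG=E\zeta(Z_i)\partial_iG\quad\text{for a function }\zeta\text{ with }c\le\zeta\le C.\tag{2.3}$$

The first is the Poincaré inequality. For the second, put $D=\sum(V'(Z_i)W_i-\partial_iW_i)$. Integration by parts gives $\operatorname{cov}(G,D)=E\langle\nabla G,W\rangle$ and $ED^2=E\sum V''(Z_i)W_i^2+E\sum\partial_iW_l\,\partial_lW_i$. In the third,

$$\zeta(x)=\frac{\operatorname{cov}(Z_1,1\{Z_1>x\})}{\operatorname{cov}(V'(Z_1),1\{Z_1>x\})},$$

and the bounds hold because $V'(z)-z\inf V''$ and $z\sup V''-V'(z)$ are nondecreasing. Note that $\|\nabla W\|^2_{\rm HS}=\sum h_i'(u_i)^2J_{ii}$ when $W_i=h_i(u_i)$.

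To state the pointwise bounds, define the nonincreasing function

$$\beta(x)=\inf_{0<t\le1}\Big\{t+\Big(1+n\prod_{j}(t\wedge x_j)\Big)^{-1/d}\Big\}.$$

It satisfies $\beta\le1$, and $\beta(x)\le2\delta$ if all $x_j\ge\delta$. A scalar that is added to or compared with a vector acts on each coordinate.

LEMMA 2.1. *There is a $\Lambda=C(\log n)^C$ for which the following statements hold.*

(a) *With overwhelming probability, $-\Lambda\beta(X_i)\le e_i\le\Lambda\beta(1-X_i)$ for all $i$. This remains true if one design point is deleted or is given another distribution.*

(b) *Let $d\ge3$. With overwhelming probability, for all $i$ and $\rho\ge4\delta$, the number $\Lambda\max(\delta^2/\rho,\delta^{1+\kappa})$ is an upper bound for $e_i$ if $X_i\le1-\rho$, and for $-e_i$ if $X_i\ge\rho$.*

(c) *For $t\ge\delta$, the set $\{\beta>2t\}$ is covered by $C(\log n)^d$ boxes of volume at most $Ct^{1-2d}/n$. Its intersection with a face $\{x_j=1\}$ has area $\preceq t^{1-2d}/n$.*

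Call a design *good* if it satisfies two conditions. First, every box $Q$ of volume $|Q|$ contains between $n|Q|/2-(\log n)^2$ and $2n|Q|+(\log n)^2$ points. Second, the events in Lemmas 2.1, 5.1 and A.1 have overwhelming conditional probability. By the Chernoff and Markov inequalities, the design is good with overwhelming probability. All variables below are bounded by polynomials in $n$ and $\max|Z_i|$. The exceptional events therefore contribute less than any power of $n$ to expectations, and we omit these contributions.

Let $b_i\preceq1$ be the best bound for $|e_i|$ given by (a) and (b). It depends only on $X_i$. For a good design,

$$\#\{i:b_i>t\}\preceq\begin{cases}t^{1-2d},&t\ge2\Lambda\delta,\\ n\delta^2/t,&t\ge2\Lambda\delta^{1+\kappa}.\end{cases}\tag{2.4}$$

The first bound follows from (c) and implies the second for $t\ge2\Lambda\delta$. For smaller $t$, by (b), $b_i>t$ forces $X_i$ to lie within distance $\preceq\delta^2/t$ of the boundary. Summing over dyadic values gives, in the respective ranges of $t$,

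$$\sum_{b_i>t}b_i^{2k-2}\preceq1+t^{2k-2d-1},\qquad\sum_i(b_i-t)_+\preceq n\delta^2.\tag{2.5}$$

In the same way, (2.1) gives, for all $d\ge2$ and $k\ge1$,

$$s_n^2\le CE_X\|\phi'(e)\|^2\preceq1+n\delta^{2k-1}+n\delta^{(1+\kappa)(2k-2)}.\tag{2.6}$$

This proves the upper bound in Theorem 1.1. It also shows that $s_n\preceq1$ for $d=2$, $k\ge3$, and for $d\ge4$, $k\ge d+1/2$. For $d\ge5$ and $(5d-2)/(2d-4)\le k<d+1/2$, it shows that the exponent in $\sigma_n$ is sharp.

LEMMA 2.2. *Let $\xi_j$ be disjoint groups of errors, and let $G=\sum_jG_j(\xi_j,\xi_{j+1})$ be a finite sum of $L$-Lipschitz functions, with variance $s^2>0$. Then the Kolmogorov distance between $(G-EG)/s$ and the standard normal law is at most $CL/s$.*

PROOF. The Hoeffding decomposition of each term gives $G-EG=\sum T_j$, with $T_j=A_j(\xi_j)+B_j(\xi_j,\xi_{j+1})$. Here $EA_j=0$, and $B_j$ has mean zero given either argument. The $T_j$ are orthogonal, one-dependent and $5L$-Lipschitz. Applying (2.1) to $T_j$ and $T_j^2$ yields $ET_j^4\le CL^2ET_j^2$. Hence $\sum E|T_j|^3\le CLs^2$. By Theorem 2.6 in [3], the Kolmogorov distance for a centered one-dependent sum is at most $Cs^{-3}\sum E|T_j|^3$. □

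THEOREM 2.1. *For $d$ and $k$ as in Theorem 1.1, there is an $\varepsilon_0>0$ such that (1.1) holds for every good design with $s_n^2\ge n^{-\varepsilon_0}\sigma_n^2$.*

PROOF. Let $\tau=\delta n^\varepsilon$, with $\varepsilon>0$ small. Define $D=\{i:b_i>\tau\}$, $\phi_\tau(x)=(|x|\wedge\tau)^k$ and $S'=\sum\phi_\tau(e_i)$. Let $E_D$ denote integration over the $Z_i$ with $i\in D$. Since $J$ is stochastic, $|\partial_iS'|\le k\tau^{k-1}$. By (2.1), (2.4) and (2.5),

$$\operatorname{var}_X(S_n-S')+E_X(S'-E_DS')^2\preceq1+\tau^{2k-2d-1}.\tag{2.7}$$

Put $I_j=[2j\tau,2(j+1)\tau]$. Let $u^j$ be the projection of $Y$ on the convex set of isotonic $v$ with $[f-b]_{I_j}\le v\le[f+b]_{I_j}$. Define

$$\tilde G_j=\sum_i\{\phi_\tau(u_i^j-f_i)-\phi_\tau([f_i]_{I_j}-f_i)\}.$$

If $|e|\le b$, then $u^j=[u]_{I_j}$ by (P2). Splitting $\int_{f_i}^{u_i}\phi_\tau'(a-f_i)\,da$ over the intervals $I_j$ then shows that $S'=\sum_j\tilde G_j$.

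The constraints fix the $i$th coordinate of $u^j$ unless $\operatorname{dist}(f_i,I_j)<b_i$, and the responses at fixed coordinates do not affect the projection. Therefore $G_j=E_D\tilde G_j$ depends only on $\xi_j$ and $\xi_{j+1}$, where

$$\xi_j=(Z_i:\ i\notin D,\ (2j-1)\tau\le f_i<(2j+1)\tau).$$

Projections are contractions, so $G_j$ is Lipschitz with a constant $L_j$ satisfying

$$L_j^2\le k^2\sum_{i:\operatorname{dist}(f_i,I_j)\le\tau}(b_i\wedge\tau)^{2k-2}.$$

By (A1), the region $\{\operatorname{dist}(f,I_j)\le\tau\}$ meets at most $C\tau^{1-d}$ cubes of a grid of mesh $\tau$. Hence it contains $\preceq n\tau$ design points, and $L_j^2\preceq n\tau^{2k-1}$. If $d\ge3$, only $\preceq n\tau\delta^{1-\kappa}$ of these points are within $\delta^{1-\kappa}$ of the boundary. Lemma 2.1(b) then gives

$$L_j^2\preceq n\tau\{\delta^{1-\kappa}\tau^{2k-2}+\delta^{(1+\kappa)(2k-2)}\}.$$

For the stated values of $k$ and small $\varepsilon$, both $\max L_j^2$ and the right-hand side of (2.7) are at most $n^{-2\varepsilon_0}\sigma_n^2$, for some $\varepsilon_0>0$. Apply Lemma 2.2 to $\sum G_j$ and Chebyshev's inequality to the remainder. □

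**3. The width of the blocks.** We first show that $e$ is small when tested against smooth functions.

LEMMA 3.1. *For a good design, $E_X\operatorname{tr}J+E_X\|e\|^2\preceq n\delta^2$. For a fixed Lipschitz function $H$ on $[0,1]^d\times\mathbb R$, we also have $|E_X\langle H(X,u),e\rangle|\preceq n\delta^2$.*

PROOF. By Lemma A.1, the sum of the errors over any upper set has absolute value $\preceq n^{1-1/d}=n\delta^2$. Integrating over the level sets of $u$, whose values are $\preceq1$ in absolute value, gives $|\langle Z,u\rangle|\preceq n\delta^2$. By (2.3), $E_X\operatorname{tr}J\preceq n\delta^2$. Next, (P2) gives

$$0\le\langle f,u-Y\rangle=\langle e,Z\rangle-\|e\|^2 .$$

Thus $\|e\|^2$ and $\langle f,u-Y\rangle$ have expectations $\preceq n\delta^2$.

For large $C$, the vectors $C(f+u)\pm H(X,u)$ are isotonic. Hence $|\langle H(X,u),u-Y\rangle|\le C\langle f,u-Y\rangle$. Finally, $|E_X\langle H(X,u),Z\rangle|\le CE_X\operatorname{tr}J$ by (2.3), and $e=(u-Y)+Z$. □

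For $j=2,\dots,d$, let $A_j=x_j\partial/\partial x_j-x_1\partial/\partial x_1$ and $v_j=A_jf$. Put $v_1=f$. The gradients of $v_1,\dots,v_d$ at the origin are linearly independent. We can therefore fix a cube $Q_0=[0,r_0]^d$, $r_0<1/2$, on which $(v_1,\dots,v_d)$ is a bi-Lipschitz $C^2$ diffeomorphism. Fix $a_0>0$ such that $f>4a_0$ outside $Q_0$. Let $g:\mathbb R\to[0,1]$ be the square of a smooth function, with $g=1$ on $(-\infty,a_0]$ and $g=0$ on $[2a_0,\infty)$. By (2.4),

$$\#\{i:g(u_i)>0,\ X_i\notin Q_0\}\preceq1.\tag{3.1}$$

In the next two lemmas, $E$ includes the expectation over the design.

LEMMA 3.2. *Let $\psi$ be continuously differentiable, possibly depending on $n$, with $|\psi|\le C$. Then for $j\ge2$,*

$$\big|E\langle\psi g(u),(I-J)v_j\rangle-E\langle A_j\psi,g(u)e\rangle-E\langle\psi g'(u)e,Jv_j\rangle\big|\preceq1.$$

PROOF. Let $\Psi=\langle\psi g(u),e\rangle$. Multiply the $j$th coordinate of every design point by $t$, keeping $Z$ fixed. The order relations do not change, so $\Psi$ is Lipschitz in $t$. Let $\mathcal D_j\Psi$ be its left derivative at $t=1$. With $w=x_j\partial f/\partial x_j$, the derivatives of $Y$ and $u$ are $w$ and $Jw$. Hence, almost surely,

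$$\mathcal D_j\Psi=\langle x_j\partial\psi/\partial x_j,g(u)e\rangle+\langle\psi g'(u)e,Jw\rangle-\langle\psi g(u),(I-J)w\rangle .$$

We must show that $|E\mathcal D_j\Psi-E\mathcal D_1\Psi|\preceq1$.

The variable $M_j=\max_iX_{ij}$ has density $nt^{n-1}$. The design given $M_j=t$ is obtained from the design given $M_j=1$ by the above multiplication. With $h_j(t)=E(\Psi\mid M_j=t)$, it follows that

$$E\mathcal D_j\Psi=\int_0^1th_j'(t)\,nt^{n-1}\,dt=n\{h_j(1)-E\Psi\}.$$

It suffices to prove that $|h_j(1)-E\Psi^-|\preceq1/n$ for $j=1,\dots,d$, where $\Psi^-$ is computed from $n-1$ uniform points.

Given $M_j=1$, the design consists of $n-1$ uniform points and one point that is uniform on the face $\{x_j=1\}$. With or without this extra point, Lemma 2.1(a) shows that $\{u<2a_0\}$ is contained in the lower set $\Omega=\{f-\Lambda\beta<2a_0\}$. If the extra point is outside $\Omega$, then $\Psi=\Psi^-$ by (P2). On the face $f>4a_0$, so the point can lie in $\Omega$ only if $\beta>2a_0/\Lambda$ there. By Lemma 2.1(c), this has probability $\preceq1/n$. In that case, $|\Psi-\Psi^-|\preceq1$ by (P4). □

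LEMMA 3.3. *Let $M=\sum_{i,l}g(u_i)J_{il}\|X_i-X_l\|^2$. Then $EM\preceq n\delta^2$.*

PROOF. Put

$$m_j=E\|\sqrt{g(u)}\,(I-J)v_j\|^2=\tfrac12E\sum_{i,l}g(u_i)J_{il}\{v_j(X_i)-v_j(X_l)\}^2 .$$

By (3.1) and the choice of $Q_0$, it suffices to bound each $m_j$. Since $(I-J)f=-(I-J)e$, we have $m_1\le E\|e\|^2\preceq n\delta^2$. For $j\ge2$, take $\psi=v_j$ in Lemma 3.2. Up to a term of absolute value $\preceq1$, this expresses $m_j$ as

$$E\langle(A_jv_j)g(u)+v_j^2g'(u),e\rangle-E\langle v_jg'(u)e,(I-J)v_j\rangle .$$

Lemma 3.1 and $|g'|\le C\sqrt g$ give $m_j\preceq n\delta^2+(n\delta^2m_j)^{1/2}$, which proves the lemma. □

**4. Asymptotic normality in the plane.** Let $d=2$. By Lemma 3.3 and Markov's inequality, we may fix a good design with $E_XM\preceq n\delta^2$. Fix a closed square $\mathcal A\subset(0,1)^2$ on which $f<a_0/2$. For $X_i\in\mathcal A$, we have $g(u_i)=1$ and $|e_i|<\tau_0$, where $\tau_0=3\Lambda\delta$.

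Suppose that $\mathcal A$ is divided into equal squares of side $r\ge\delta$, where a single square is allowed. Then

$$E_X\sum_{X_i\in\mathcal A}\sum_lJ_{il}\,1\{X_l\text{ is not in the square of }X_i\}\preceq n(\delta/r)^{2/3}.\tag{4.1}$$

Indeed, for $t\ge\delta$, the points within $t$ of the boundary of their square contribute $\preceq nt/r$, and the others contribute at most $E_XM/t^2$. Now take $t=(\delta^2r)^{1/3}$.

Let $p:\mathbb R\to[-1,1]$ be nondecreasing and piecewise $C^1$, with Lipschitz constant at most $n$. Define

$$W=1_{\mathcal A}\,p(e),\qquad\Theta=n^{-1}E_X\|JW\|^2 .$$

The next lemma limits the cancellation that can occur when $W$ is averaged over blocks.

LEMMA 4.1. *Suppose that $p'\ge\lambda/\delta$ on a set $B\subset\mathbb R$, and let $\omega=n^{-1}E_X\#\{i:X_i\in\mathcal A,\ e_i\in B\}$. Then for $1\le R\le\delta^{-1/3}$,*

$$\omega\preceq R^{-2}+\lambda^{-1}(\sqrt{R\Theta}+R^{-1/2}).$$

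PROOF. Let $r=R\delta$. Let $\eta:\mathbb R\to[0,1]$ be smooth, equal to one on $[-1,1]$ and zero outside $[-2,2]$. For $\alpha=(j,m)\in\mathbb Z^2$, define

$$w_i^\alpha=1_{\mathcal A}(X_i)\,\eta(u_i/\delta-j)\,\eta(X_{i1}/r-m).$$

Define $\dot w^\alpha$ in the same way, with the first $\eta$ replaced by $\eta'$. Each $i$ lies in the supports of boundedly many of these vectors, and each support has $\preceq n\delta r=R/\delta^2$ points. The factor involving $u_i$ is constant on blocks. Hence the bound on $E_XM$, together with (4.1) for a single square, gives

$$E_X\sum_\alpha\{\|(I-J)w^\alpha\|^2+\|(I-J)\dot w^\alpha\|^2\}\preceq n/R^2 .\tag{4.2}$$

By Lemma 3.1, $E_X\sum_\alpha(\|w^\alpha\|^2+\|\nabla w^\alpha\|_{\rm HS}^2)\preceq n$.

Put $\Gamma_\alpha=\langle W,w^\alpha\rangle=\langle JW,w^\alpha\rangle+\langle W,(I-J)w^\alpha\rangle$. The vector $(I-J)w^\alpha$ has sum zero, and its positive part vanishes outside the support of $w^\alpha$. Its $\ell_1$-norm is therefore $\preceq\sqrt R\,\delta^{-1}\|(I-J)w^\alpha\|$. Consequently,

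$$E_X\sum_\alpha\Gamma_\alpha^2\preceq nR\delta^{-2}(\Theta+R^{-2}).$$

By (2.2) and the Cauchy–Schwarz inequality,

$$E_X\sum_\alpha\langle\nabla\Gamma_\alpha,w^\alpha\rangle\preceq n\delta^{-1}(\sqrt{R\Theta}+R^{-1/2}).$$

On the other hand,

$$\langle\nabla\Gamma_\alpha,w^\alpha\rangle=\langle p'(e)w^\alpha,Jw^\alpha\rangle+\delta^{-1}\langle JW,(Jw^\alpha)(J\dot w^\alpha)\rangle+\delta^{-1}\langle W(Jw^\alpha),(I-J)\dot w^\alpha\rangle .$$

Summed over $\alpha$, the last two terms have expected absolute value $\preceq n\delta^{-1}(\sqrt\Theta+R^{-1})$, by (4.2).

The first term is a sum of nonnegative contributions. For $X_i\in\mathcal A$, there is an $\alpha$ with $w_i^\alpha(Jw^\alpha)_i\ge1/2$, provided that at least half of the block of $i$ lies in $\mathcal A$ within distance $r/2$ of $X_i$. The expected number of points for which this proviso fails is $\preceq n/R^2$, for the same reasons as in (4.2). Every other point of $\mathcal A$ with $e_i\in B$ contributes at least $\lambda/(2\delta)$. □

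Let $\gamma>0$ be small. Take $p(x)=[x/s]_{[-1,1]}$, with $s=\delta n^{-\gamma}$, and $\lambda=R=n^\gamma$. Since $\Theta\le1$, the lemma gives

$$E_X\#\{i:X_i\in\mathcal A,\ |e_i|<\delta n^{-\gamma}\}=o(n).\tag{4.3}$$

LEMMA 4.2. *Let $1\le k<3$. There is a constant $C_k$ such that, for every small $\gamma>0$, we can choose $p$ with Lipschitz constant at most $n^{C_k\gamma}/\delta$ and*

$$\Theta\succeq n^{-6\gamma},\qquad E_X\|q\|^2=o(n\Theta),\qquad\text{where }q=\frac{1_{\mathcal A}\,\phi'(e)}{k\tau_0^{k-1}}-W .$$

PROOF. First let $k>1$ and $s=\delta n^{-4\gamma/(k-1)}$. Put $p(x)=\operatorname{sign}(x)(1\wedge|x/\tau_0|)^{k-1}$ for $|x|\ge s$, and interpolate linearly on $[-s,s]$. Then $|q_i|\le n^{-4\gamma}$. Apply Lemma 4.1 with $B=\{\delta n^{-\gamma}\le|x|<\tau_0\}$, $\lambda\succeq n^{-\gamma}$ and $R=n^{4\gamma}$. By (4.3), $\omega\ge c$, and therefore $\Theta\succeq n^{-6\gamma}$.

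Now let $k=1$. Take $s=\delta n^{-6\gamma}$, $p(x)=[x/s]_{[-1,1]}$ and $B=(-s,s)$, so that $E_X\|q\|^2\le n\omega$. If $\omega\ge n^{-7\gamma}$, Lemma 4.1 with $R=n^{4\gamma}$ gives $\Theta\succeq n^{8\gamma}\omega^2\ge n^\gamma\omega$, which suffices. It remains to show that $\omega<n^{-7\gamma}$ implies $\Theta\ge c$.

Divide $\mathcal A$ into squares of side $r\asymp\delta n^{\gamma/2}$, and divide these into square cells whose side is of order $s$, with a small constant. Label a cell $+1$ if it contains a point with $e_i\ge0$, and $-1$ otherwise. Call it *null* if $|e_i|<s$ at all its points. The number $N_0$ of null cells satisfies $E_XN_0\le C\omega/s^2$.

Index the cells by integer pairs, and let $\nu\in\{(2,2),(2,3),(3,2)\}$. Suppose that cell $m$ has label $+1$ and that cell $m+\nu$ contains a point with $e_i<0$. By monotonicity of $u$, cell $m+(1,1)$ is then null. Along a line in direction $\nu$, upward and downward changes of label alternate. Hence at most $C(N_0+1/s)$ pairs $(m,m+\nu)$ have different labels.

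The same bound holds for neighboring pairs, because the three vectors generate $\mathbb Z^2$. It also holds for the number of cells containing both signs. Indeed, if $m$ is such a cell and is not at the edge of $\mathcal A$, then either $m-(1,1)$ is null or the label changes between $m-(2,2)$ and $m$.

Let $W^*$ equal the majority label on each square, and zero outside $\mathcal A$. By the discrete $L_1$ Poincaré inequality, the number of minority cells in a square is at most $Cr/s$ times the number of its neighboring pairs with different labels. Therefore

$$E_X\|W-W^*\|^2\le Cn(\omega+r\omega/s+r)=o(n).$$

By (4.1), $E_X\|(I-J)W^*\|^2=o(n)$. Since $\|W^*\|^2\ge cn$, we obtain $\Theta\ge c$. □

PROOF OF THEOREM 1.1 FOR $d=2$. With $p$ as in Lemma 4.2,

$$E_X\langle\nabla S_n,W\rangle=k\tau_0^{k-1}\{n\Theta+E_X\langle q,JW\rangle\}+E_X\langle\phi'(e),1_{\mathcal A^c}JW\rangle .$$

Here $E_X\langle q,JW\rangle=o(n\Theta)$. By (2.6) and (4.1), the last term has absolute value $\preceq n\delta^{k-1}\delta^{1/3}$. For small $\gamma$, the whole expression is thus $\succeq\delta^{k-1}n^{1-6\gamma}$. By Lemma 3.1, $E_X(\|W\|^2+\|\nabla W\|^2_{\rm HS})\preceq n^{1+2C_k\gamma}$. Now (2.2) gives

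$$s_n^2\succeq n\delta^{2k-2}\,n^{-(12+2C_k)\gamma}.$$

Since $\gamma$ is arbitrarily small, Theorem 2.1 and (2.6) complete the proof. □

**5. Asymptotic normality in higher dimensions.** Let $d\ge3$. We show that many points near the face $\{x_1=0\}$ have a large negative error, and that their blocks stay near this face. For a set $B$, write $Z(B)=\sum_{X_i\in B}Z_i$, and let $\#B$ be the number of design points in $B$.

LEMMA 5.1. *For each $\varepsilon>0$, with overwhelming probability the set*

$$\mathcal W=\{i:X_{i1}\le\delta,\ u_i\le a_0,\ e_i\le-\delta\}$$

*has at least $n^{1-\varepsilon}\delta$ elements.*

PROOF. Let $K$ be a small positive power of $n$, and put

$$t=\delta K,\qquad T=\delta K^2,\qquad h=\delta K^{-4d},\qquad N=nhT^{d-1}.$$

Then $TN=N^{1-1/d}K^{-2/d}$. Take $z=(h,z_2,\dots,z_d)$, with $z_j\ge2C_1T$ for $j\ge2$ and $f(z)\le a_0$. Put $a=f(z)-T$ and

$$Q=[0,h]\times\prod_{j\ge2}[z_j-C_1T,z_j],\qquad Q'=[h/2,h]\times\prod_{j\ge2}[z_j-c_1T,z_j].$$

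The constants are chosen so that $f\le a-T$ on $[0,z]\setminus Q$ and $f\ge a+T/2$ on $Q'$. By Lemma 2.1(a), $e\le t$ on $[0,z]$. We claim that, with overwhelming probability, some $X_i\in Q$ has $X_{i1}>h/K$ and $e_i\le-t$.

Suppose that there is no such point, and let $U=U_n(a)$. Then $U$ contains all design points of $Q'$ and none of $[0,z]\setminus Q$. If $U'$ is an upper subset of $Q'$, then $[0,z]\setminus U'$ is a lower set. Removing it from $U$ cannot increase the sum in (1.2). Hence

$$Z(U')\le Z(Q\cap U)+T\,\#Q .\tag{5.1}$$

We bound $Z(Q\cap U)$ by Lemma A.1. The part with $x_1\le h/K$ contributes $\preceq(N/K)^{1-1/d}$. Divide the rest into at most $CK^{d-1}$ columns, each the product of $(h/K,h]$ and a cube of side of order $t$. A column whose points all lie in $U$ contributes $\preceq\sqrt N$. A column that meets both $U$ and its complement lies in $\{|f-a|\le Ct\}$, because $|e|\le t$ there. There are at most $CK^{d-2}$ such columns, and each contributes $\preceq(NK^{1-d})^{1-1/d}$. Since $1-1/d>1/2$, we find from (5.1) that

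$$Z(U')\preceq N^{1-1/d}K^{-1/d}\quad\text{for every }U'.\tag{5.2}$$

Now divide $Q'$ into $m^d$ congruent cells, indexed by $\{1,\dots,m\}^d$, where $m=\lfloor N^{1/d}/\log n\rfloor$. Each cell contains at least $(\log n)^2$ points. Let $U'$ consist of all cells with index sum greater than $m+d-1$, together with those of index sum $m+d-1$ whose error sum is positive. This is an upper subset of $Q'$.

The cells of the first kind together contribute $\preceq\sqrt N$ in absolute value. There are at least $cm^{d-1}$ cells of index sum $m+d-1$. Their error sums are conditionally independent, and each exceeds one with probability at least $1/3$. So $Z(U')\succeq N^{1-1/d}$ with overwhelming probability. This contradicts (5.2) and proves the claim.

For the point $X_i$ in the claim, monotonicity gives $u\le a_0$ and $e\le-t/2$ throughout $[0,h/K]\times\prod_{j\ge2}[X_{ij}-ct,X_{ij}]$. We can use $cT^{1-d}$ well separated points $z$, so that these boxes are disjoint. This yields at least $cT^{1-d}n(h/K)t^{d-1}=cn\delta K^{-5d}$ elements of $\mathcal W$. □

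The boundary layer holds only a small fraction of the points, so Lemma 3.3 is too crude there. We need the following localized version.

LEMMA 5.2. *For $\delta\le\rho\le\delta^{1-\kappa}$, let*

$$\Delta=\sum_{i:X_{i1}\le\rho}\ \sum_{l:X_{l1}>2\rho}g(u_i)J_{il}.$$

*Then $E\Delta\preceq n\delta^2/\rho$.*

PROOF. Let $\chi(x)=\chi_0(x_1/\rho)$, where $\chi_0$ is smooth and nonincreasing, equal to one on $[0,1]$ and zero on $[2,\infty)$. Then

$$\rho\Delta\le\tfrac12\sum_{i,l}g(u_i)J_{il}(\chi_i-\chi_l)(X_{l1}-X_{i1})=-\langle\chi g(u),(I-J)x_1\rangle .$$

There are $C^1$ functions $\alpha_1,\dots,\alpha_d$ on the cube such that $\sum\alpha_j\nabla v_j=(1,0,\dots,0)$ on $Q_0$. For $x\in Q_0$, Taylor's formula gives

$$x_1-x_1'=\sum_j\alpha_j(x)\{v_j(x)-v_j(x')\}+O(\|x-x'\|^2).$$

By Lemma 3.3 and (3.1), it therefore suffices to show that $|E\langle\chi\alpha_jg(u),(I-J)v_j\rangle|\preceq n\delta^2$ for each $j$.

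Let $\iota=1\{x_1\le2\rho\}$. For $j\ge2$, apply Lemma 3.2 with $\psi=\chi\alpha_j$. Since $x_1\partial\chi/\partial x_1$ is bounded, $|\psi|+|A_j\psi|\le C\iota$. For $j=1$, use $(I-J)v_1=-(I-J)e$. In both cases we obtain a bound $\preceq1+E\langle\iota,|e|+J|e|\rangle$. Write $|e|\le t+(b-t)_+$, with $t=2\Lambda\delta^2/\rho$. Since $J$ is doubly stochastic, (2.5) shows that this bound is $\preceq n\rho t+n\delta^2\preceq n\delta^2$. □

PROOF OF THEOREM 1.1 FOR $d\ge3$. Let $\varepsilon>0$ be small and $\rho=\delta n^{2\varepsilon}$. With probability tending to one, the design is good and $E_X\Delta\preceq n^{1-2\varepsilon}\delta$. We apply (2.2) with the constant vector field

$$W_i=1\{X_{i1}\le2\rho,\ f_i\le2a_0\}.$$

If $(JW)_i>0$, the block of $i$ contains a point with $f\le2a_0$, so $u_i\le3a_0$. It follows that $e_i\le\Lambda\delta^{1+\kappa}$: for $X_i\in Q_0$ this is Lemma 2.1(b), and otherwise $e_i<0$. Since $\sum(JW)_i=\sum W_i\preceq n\rho$, the positive terms of $\langle\phi'(e),JW\rangle$ have sum $\preceq n\rho\,\delta^{(1+\kappa)(k-1)}$.

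On $\mathcal W$ we have $\phi'(e_i)\le-\delta^{k-1}$, and

$$\sum_{i\in\mathcal W}(JW)_i\ge\#\mathcal W-\Delta-\#\{l:u_l\le a_0,\ f_l>2a_0\}.$$

The last count is $\preceq1$ by (2.4). Since $\kappa(k-1)>0$, Lemma 5.1 now gives, for small $\varepsilon$,

$$E_X\langle\nabla S_n,W\rangle=E_X\langle\phi'(e),JW\rangle\le-\tfrac12n^{1-\varepsilon}\delta^k .$$

As $\|W\|^2\preceq n\rho$, it follows from (2.2) that $s_n^2\succeq n^{1-4\varepsilon}\delta^{2k-1}=n^{-4\varepsilon}\sigma_n^2$. Theorem 2.1 completes the proof. □

## APPENDIX

Call the data *regular* if, for every box $Q$ with sides parallel to the axes,

$$n|Q|/2-(\log n)^2\le\#Q\le2n|Q|+(\log n)^2,\qquad|Z(Q)|\le\sqrt{\#Q}\,\log n .$$

In particular, $|Z_i|\le\log n$. The data are regular with overwhelming probability. For the counts, apply Chernoff's bound to boxes with corners in $n^{-1}\mathbb Z^d$. For the sums, note that the errors are sub-Gaussian and that boxes pick out only polynomially many subsets of the design. The same holds if one point is deleted or given another distribution, and for a Poisson design of intensity $n$.

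The next lemma is a simple form of the Gaussian width bounds for the isotonic cone in [2, 11].

LEMMA A.1. *For regular data, any box $Q$ and any upper or lower set $U$,*

$$|Z(Q\cap U)|\preceq\{\#(Q\cap U)\}^{1-1/d}.$$

PROOF. We first prove the bound $(1+n|Q|)^{1-1/d}$. Bisect $Q$ repeatedly in all coordinates, up to the first generation $m$ at which the cells have volume at most $1/n$. Each diagonal chain of cells contains at most one cell that meets both $U$ and its complement. Generation $l$ therefore has at most $d2^{l(d-1)}$ such cells. So $Q\cap U$ is a disjoint union of at most $C2^{l(d-1)}$ cells from each generation $l\le m$, and of parts of at most $C2^{m(d-1)}$ cells from generation $m$. Since $d-1\ge d/2$,

$$|Z(Q\cap U)|\preceq\sum_{l\le m}2^{l(d-1)}2^{(m-l)d/2}\preceq(1+n|Q|)^{1-1/d}.$$

Now let $U$ be an upper set, let $z$ be the top corner of $Q$, and let $N=\#(Q\cap U)\ge1$. If $X_i\in Q\cap U$, then $Q\cap[X_i,z]\subset U$, so $n\prod_j(z_j-X_{ij})\preceq N$. Split $Q$ into $C(\log n)^d$ boxes according to the dyadic sizes of the $z_j-x_j$, merging the sizes below $1/n$. Each box that contains a design point of $U$ has volume $\preceq N/n$. Apply the first bound to these boxes. Lower sets are treated by reflection. □

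PROOF OF LEMMA 2.1. Reflecting the cube and changing signs preserves (A1)–(A3). In (a) and (b) it is therefore enough to bound $e_i$ from above.

(a) In (P1), take $L=[0,z]$, with $z_j=(X_{ij}+t)\wedge1$. For every upper set $U\ni i$, the set $L\cap U$ contains all design points of $[X_i,z]$. Thus $\#(L\cap U)\succeq1+n\prod_j\{t\wedge(1-X_{ij})\}$. On $L$ we have $f\le f_i+Ct$, and Lemma A.1 bounds the average error.

(c) If $\beta(x)>2t$, then $t<1$ and $n\prod(t\wedge x_j)<t^{-d}$. Since $t\ge\delta$, some coordinates of $x$ are smaller than $t$, and their product is at most $t^{1-2d}/n$. For these coordinates take the dyadic interval $(2^{-l-1},2^{-l}]$ containing $x_j$, or $[0,1/n]$ if $x_j\le1/n$. For the others take $[0,1]$. This gives the boxes. If $x_j=1$, the $j$th side is $[0,1]$, which gives the bound on the area.

(b) Let $2\le K\le\delta^{-\kappa}$, $r=\delta K$, $s=\delta/K$ and $N=nr^d$. Then

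$$r^2\le s,\qquad N\ge r^{-d},\qquad N^{-1/d}=s,\qquad\frac{\sqrt N}{ns^d}=(\delta K^3)^{d/2}\le s.\tag{A.1}$$

Fix $x$ in the cube with $z=x+r\le1$. We will show that, with overwhelming probability,

$$\min\{u_l:X_l\in[x,x+s]\}-f(x)\preceq s.\tag{A.2}$$

Then (b) follows by monotonicity, on letting $K$ run through the powers of two and $x$ through a grid of mesh $s$. We may use a Poisson design of intensity $n$ on $\mathbb R^d$, because it has exactly $n$ points in the cube with probability at least $c/\sqrt n$. We may also clip the errors at $\pm\log n$.

*Reduction to a linear signal.* Use coordinates $y$ with origin at $z$. Let $\ell(y)=\nabla f(z)\cdot y$ and $R=\ell(r,\dots,r)$. For $A>0$, let $w^A$ be the isotonic fit on $B=[-1,0]^d$ to the responses $\max(\ell,-A)+Z$. For $-z\le y\le0$,

$$f(z+y)-f(z)\le\max(\ell(y),-2R)+Cr^2 .$$

This follows from Taylor's formula when $\|y\|$ is at most a large multiple of $r$, and from the positivity of the derivatives otherwise. The box below $z$ is a lower set of the cube and an upper set of $B$. So (P1) gives, on this box,

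$$u\le f(z)+Cr^2+w^{2R}.\tag{A.3}$$

*The mean.* Let $m_A(y)$ be the expectation of $w^A(y)-\ell(y)$ when an extra observation is inserted at $y$. Put $a=\frac r2\min_j\partial_jf(z)\le R/2$, and define

$$D=[-r,-r+s]^d,\qquad D'=\{y\in B:\ell(y)>-a\}.$$

If $y\in D$ and $y'\in D'$, then $h=y'-y\in[0,r]^d$. We claim that $m_{2R}(y)\le m_R(y')$. Translate the first problem by $h$ and add $\ell(h)$ to its responses. The signal becomes $\max(\ell,-2R+\ell(h))\le\max(\ell,-R)$. Restrict the domain $B+h$ to its lower set $[-1+h,0]$. Then enlarge it to $B$, in which $[-1+h,0]$ is an upper set. By (P1), each of these changes raises the fit, which proves the claim.

By (P2),

$$\sum_{D'}(w^R-\ell)\le\sum_B(w^R+a)_+-\sum_B(\ell+a)_+\le\max_U\Big\{Z(U)-\frac R2\,\#(U\cap\{\ell\le-R\})\Big\}.$$

Only $\preceq N$ points of $B$ have $\ell>-R$. By Lemma A.1 and (A.1), the maximum is $\preceq N^{1-1/d}+r^{1-d}\preceq Ns$. By Mecke's formula, the left-hand side has expectation $n\int_{D'}m_R$. Since $n|D'|\ge cN$, the claim gives

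$$m_{2R}(y)\preceq s\quad\text{for }y\in D.\tag{A.4}$$

*Concentration.* Let $U=\{w^{2R}>-3R/2\}$. By (P2), the sum over $U$ of $\max(\ell,-2R)+3R/2+Z$ is nonnegative. Hence $R\,\#U\preceq RN+(\#U)^{1-1/d}$, and so $\#U\preceq N$. As in the proof of Lemma A.1, $U$ is contained in a deterministic upper set

$$H=\Big\{y\in B:\prod_j|y_j|\le C(\log n)^Cr^d\Big\}\supset D,$$

which has volume $\preceq r^d$. Let $\tilde w$ be the fit to the same responses on $H$ alone. Then $\tilde w\le w^{2R}$ always. With overwhelming probability, also $w^{2R}\le\tilde w\vee(-3R/2)$, by (P2).

Put $G=\sum_D(\tilde w-\ell)$. By (A.4) and Mecke's formula, $EG\preceq ns^{d+1}$. By (P4), inserting or deleting an observation changes $G$ by at most $C\log n$. Apply the bounded differences inequality given $\#H$, and note that $E(G\mid\#H)$ is $C\log n$-Lipschitz in the Poisson variable $\#H$. This gives $|G-EG|\preceq\sqrt N$ with overwhelming probability. Since $\#D\ge cns^d$, it follows from (A.1) that $G/\#D\preceq s$.

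On $D$ we have $\ell\le-R+Cs$, so $\min_Dw^{2R}+R\preceq s$. Finally, $f(z)-R\le f(x)+Cr^2$, and (A.3) gives (A.2). □
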